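\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}


\begin{document}

\title{Simple poles and infinite rank over $\bbq^{\ab}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Im and Larsen that an elliptic curve
over a quadratic field with $j\neq 0,1728$ has infinite rank over $\bbq^{\ab}$.
It consists in approaching a simple pole of a rational function $p$-adically,
for a single prime $p$.  The same argument proves their theorems on Legendre
curves over cubic and quartic fields.  It requires neither Hilbert
irreducibility nor Faltings' theorem.
\end{abstract}

\maketitle

\section{Introduction}

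Let $\bbq(2)\subset\bbq^{\ab}$ be the field generated by the square roots of all
rational numbers.  By a theorem of G.\ Frey and M.\ Jarden \cite{FJ}, an
elliptic curve with rational coefficients acquires infinite rank over
$\bbq^{\ab}$, and indeed over $\bbq(2)$.  For algebraic coefficients one has the
following problem, which appears in \cite{IL} for $\bbq^{\ab}$ and in \cite{BN}
for $\bbq(2)$.

\begin{question}\label{q}
Given a number field $K$ and an elliptic curve $E/K$, is the rank of
$E(K\bbq^{\ab})$, or even of $E(K\bbq(2))$, infinite?
\end{question}

E.\ Kobayashi \cite{K} obtained infinite rank over $\bbq^{\ab}$ for abelian $K$
of odd degree, assuming conjectures on $L$-functions.  B.-H.\ Im and M.\ Larsen
\cite{IL} answered both forms of Question~\ref{q} unconditionally when $K$ is
quadratic and $j(E)\neq 0,1728$.  They also treated Legendre curves over cubic
fields, and certain Legendre curves over quartic fields.  We reprove these three
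results as Theorems~\ref{main}, \ref{cubic} and~\ref{quartic}.

In the quadratic case, Im and Larsen construct a one-parameter family of points,
modelled on work of J.-F.\ Mestre \cite{M} and of M.\ Kuwata and L.\ Wang
\cite{KW}.  Most of their proof is devoted to showing that these points generate
a group of infinite rank.  They form a binary form of degree $22$, show by
computing coefficients that it is non-zero and by a functional equation that it
is not a square, obtain linearly disjoint fields from Hilbert irreducibility,
and apply the finiteness of torsion of bounded degree.  In the quartic case they
use Faltings' theorem.

We replace all of these steps by one observation: the $x$-coordinate of the
family has a simple pole.  If the rank were finite, then for a suitable prime
$p$, the parameters $p$-adically close to the pole would give infinitely many
torsion points over a fixed $p$-adic field.  This is Lemma~\ref{pole}.  The proof
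of the main result, Theorem~\ref{main}, is complete at the end of Section~3.

The families in Sections~3 and~4 are those of \cite{IL}.  The identities in
Sections~4 and~5 are instances of the classical tangent construction underlying
$2$-descent.  For curves over $\bbq$, the idea of choosing $x$ so that $y$
generates a new quadratic field, and excluding torsion by a theorem of Lutz's
type, is an old one; compare \cite{FJ} and \cite{C}.

\section{A $p$-adic Criterion}

We use two standard facts.
\begin{enumerate}
\item[(a)] \emph{Every number field embeds in $\bbq_p$ for some prime $p$.}
Indeed, let $g\in\bbz[x]$ be the minimal polynomial of an integral generator.
Like any non-constant polynomial in $\bbz[x]$, it has a root modulo infinitely
many primes, and Hensel's lemma applies at any of these which does not divide
its discriminant.
\item[(b)] \emph{If $A$ is an elliptic curve over a finite extension $F$ of
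$\bbq_p$, then $A(F)$ has an open subgroup of finite index which is
topologically isomorphic to the additive group of integers of $F$.  In
particular, $A(F)$ has finite torsion.}  This is Lutz's theorem; see
\cite[IV.6.4 and VII.6.3]{S}.
\end{enumerate}

For a number field $K$, write $\bbq K^2:=\{q\gamma^2: q\in\bbq,\ \gamma\in K\}$.
The square roots of the elements of this set lie in $K\bbq(2)$.  In the following
lemma, only the case $C=\bbp^1$ is needed before Section~5.

\begin{lem}\label{pole}
Let $E\colon y^2=f(x)$ be an elliptic curve over a number field $K$, where $f$
is a monic cubic.  Let $C/\bbq$ be either $\bbp^1$ or an elliptic curve with
$C(\bbq)$ infinite.  Suppose that $\varphi\in K(C)$ satisfies:
\begin{enumerate}
\item[(i)] $f(\varphi(R))\in\bbq K^2$ for all but finitely many $R\in C(\bbq)$;
\item[(ii)] $\varphi$ has a simple pole at a point $\tau\in C(\overline{\bbq})$,
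which is the origin if $C$ is elliptic.
\end{enumerate}
Then $E(K\bbq(2))$ has infinite rank.
\end{lem}

\begin{proof}
Suppose that the rank is finite.  Choose a number field $L\supseteq K$ over which
$\tau$ and a maximal linearly independent subset of $E(K\bbq(2))$ are defined.
Every point of $E(K\bbq(2))$ then has a positive multiple in $E(L)$.  By (a), we
may fix an embedding $\overline{\bbq}\subset\overline{\bbq}_p$ under which
$L\subset\bbq_p$.

The rational points of $C$ are dense in a neighborhood of $\tau$ in $C(\bbq_p)$.
This is clear for $\bbp^1$.  In the elliptic case, $C(\bbq)$ contains a non-zero
element of the open subgroup $\bbz_p$ given by (b), and the multiples of this
element are dense in some $p^e\bbz_p$.

By (ii), $1/\varphi$ is a local coordinate on $C(\bbq_p)$ at $\tau$.  Hence, for
every large odd integer $k$, there is a point $R_k\in C(\bbq)$ such that
$x_k:=\varphi(R_k)\in K$ has $\ord_p x_k=-k$.  The $R_k$ are distinct, so for
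large $k$, condition (i) gives
$$P_k:=\bigl(x_k,\sqrt{f(x_k)}\bigr)\in E(K\bbq(2)).$$
Moreover, for large $k$, the valuation $\ord_p f(x_k)=-3k$ is odd, so
$\bbq_p(\sqrt{f(x_k)})$ is a quadratic extension of $\bbq_p$.  Its non-trivial
automorphism sends $P_k$ to $-P_k$, but fixes a positive multiple
$nP_k\in E(L)$.  Thus $2nP_k=0$.

The $P_k$ are therefore infinitely many torsion points of $E(F)$, where $F$ is
the compositum of the finitely many quadratic extensions of $\bbq_p$.  This
contradicts (b).
\end{proof}

\section{The Quadratic Case}

\begin{thm}[Im--Larsen]\label{main}
Let $K$ be a quadratic field and $E/K$ an elliptic curve with
$j(E)\neq 0,1728$.  Then $E(\bbq(2))$, and hence $E(\bbq^{\ab})$, has infinite
rank.
\end{thm}

\begin{proof}
Write $K=\bbq(\sqrt m)$, and denote conjugation in $K$ by a bar.  Choose an
equation $y^2=f(x)=x^3+\alpha x+\beta$ for $E$.  The condition on $j(E)$ means
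that $\alpha\beta\neq 0$.  In $K(t)$, put $\gamma:=t+\sqrt m$,
$\bar\gamma:=t-\sqrt m$, and
$$r:=-\frac{\beta\gamma^6-\bar\beta\bar\gamma^6}
           {\alpha\gamma^4-\bar\alpha\bar\gamma^4},
\qquad \varphi:=\frac{r}{\gamma^2}.$$
The denominator of $r$ is a non-zero polynomial, as one sees at $t=\sqrt m$.
Let $t$ be a rational number which is not one of its roots.  Then $r$ is fixed
by conjugation, and by the definition of $r$, so is
$\alpha\gamma^4r+\beta\gamma^6$.  Both are therefore rational, and
$$f(\varphi)=\gamma^{-6}\bigl(r^3+\alpha\gamma^4r+\beta\gamma^6\bigr)
\in\bbq K^2.$$

To find a simple pole, use the coordinate $z:=\bar\gamma/\gamma$ on $\bbp^1$, in
which
$$\varphi=-\frac{\beta-\bar\beta z^6}{\alpha-\bar\alpha z^4}.$$
This denominator has four simple roots $\pm\theta$, $\pm i\theta$.  At $\theta$
and $i\theta$, the numerator takes the values $\beta-\bar\beta\theta^6$ and
$\beta+\bar\beta\theta^6$, whose sum is $2\beta\neq 0$.  So at least one of these
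two points is a simple pole.  Lemma~\ref{pole} now applies, and
$K\bbq(2)=\bbq(2)$.
\end{proof}

\section{The Cubic Case}

From now on $f(x)=x(x-1)(x-\lambda)$, and $\varphi$ will be defined over $\bbq$.
Then $\varphi(\varphi-1)$ takes rational values, so to verify condition (i) it is
enough to show that $\varphi-\lambda$ takes values in $\bbq K^2$.

\begin{thm}[Im--Larsen]\label{cubic}
Let $K$ be a cubic field and $\lambda\in K\setminus\{0,1\}$.  The curve
$y^2=x(x-1)(x-\lambda)$ has infinite rank over $K\bbq(2)$, and hence over
$K\bbq^{\ab}$.
\end{thm}

\begin{proof}
For rational $\lambda$, apply Lemma~\ref{pole} with $\varphi(t)=t$.  Otherwise
the minimal polynomial $P=P(t)$ of $\lambda$ is a monic cubic.  With
$h:=\lambda-t$, Taylor's formula for $P(\lambda)$ reads
$$0=P+P'h+\tfrac12P''h^2+h^3.$$
Dividing by $h^2$ and completing the square, we find
$$P\cdot\Bigl(\frac1h+\frac{P'}{2P}\Bigr)^2=\varphi-\lambda,
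\qquad\text{where}\quad
\varphi:=t-\frac{P''}{2}+\frac{(P')^2}{4P}\in\bbq(t).$$
This gives (i).  At $t=\infty$ we have $\varphi/t=1-3+\frac94=\frac14$, which
gives (ii).
\end{proof}

\section{The Quartic Case}

\begin{thm}[Im--Larsen]\label{quartic}
Let $P\in\bbq[u]$ be a monic irreducible quartic with root $\lambda$, and let
$K=\bbq(\lambda)$.  Suppose that the smooth projective model $C$ of $v^2=P(u)$
has positive rank over $\bbq$.  Then $y^2=x(x-1)(x-\lambda)$ has infinite rank
over $K\bbq(2)$, and hence over $K\bbq^{\ab}$.
\end{thm}

\begin{proof}
The curve $C$ has two rational points at infinity, at which $u$ has a simple
pole and $v/u^2=\pm1$.  Take as origin the point $\tau$ with $v/u^2=-1$.  In
$\bbq(C)$, put
$$w:=\frac{P'(u)}{2v},\qquad a:=\frac{P''(u)}{2},\qquad b:=\frac{P'''(u)}{6}.$$
At $\tau$ we have $w/u=-2$, $a/u^2=6$ and $b/u=4$.  In particular, $b-2w$ is not
the zero function.  With $h:=\lambda-u$, Taylor's formula for $P(\lambda)$ reads
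$$0=v^2+2vwh+ah^2+bh^3+h^4.$$
Dividing by $h^2$ and completing the square again, we find
$$\Bigl(\frac vh+w+h\Bigr)^2=w^2+2v-a-(b-2w)h=(b-2w)(\varphi-\lambda),$$
where
$$\varphi:=u+\frac{w^2+2v-a}{b-2w}\in\bbq(C).$$
This gives (i), since only finitely many points of $C$ lie at infinity or
satisfy $v=0$ or $b=2w$.  At $\tau$ we have
$\varphi/u=1+\frac{4-2-6}{8}=\frac12$, which gives (ii).  The theorem follows from
Lemma~\ref{pole}.
\end{proof}

\end{document}
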